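# The split complex and the size of the Dressian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann and Joswig proved that the split complex of the hypersimplex Δ(k,n) is a subcomplex of the Dressian Dr(k,n). We show that this subcomplex has asymptotically full dimension whenever min(k, n−k) → ∞. We also show that Dr(k,n) has $\exp\Theta\big(\binom nk/n\big)$ cones for (ln n)⁷ ≤ k ≤ n/2. This matches the lower bound given by the split complex and removes a factor ln² n from the exponent in Pendavingh's upper bound.

## 1. Introduction

Unless stated otherwise, 3 ≤ k ≤ n/2. Larger ranks follow by duality. Put

$$\mathcal B=\binom{[n]}k,\qquad N=\binom nk,\qquad q=n-k.$$

We write Sab for S∪{a,b}. Implied constants are absolute unless k is declared fixed.

An *octahedron* consists of a (k−2)-set S and four further elements a,b,c,d. The *Dressian* Dr = Dr(k,n), or tropical pre-Grassmannian, is the set of $w\in\mathbb R^{\mathcal B}$ such that, for every octahedron, the minimum of the three *sums*

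$$w(Sab)+w(Scd),\qquad w(Sac)+w(Sbd),\qquad w(Sad)+w(Sbc)$$

is attained at least twice. It is a fan whose cones correspond to the regular matroid subdivisions of Δ(k,n) [Sp, OPS]. Let d(k,n) be its dimension modulo the n-dimensional lineality space, and let #Dr be its number of cones.

A *split* of Δ(k,n) is a subdivision with two maximal cells. By [HJ], the splits are given by the hyperplanes $x_F:=\sum_{i\in F}x_i=r$ with r an integer, 0<r<|F| and 0<k−r<n−|F|. Such a split has weight function B ↦ max(|B∩F|−r, 0). Two splits are *compatible* if their hyperplanes do not meet in the relative interior of Δ(k,n). The pairwise compatible systems form the *split complex*.

**Theorem (Herrmann–Joswig [HJ, Theorem 7.8]).** *The split complex is a subcomplex of the Dressian. That is, modulo lineality, the weights of each compatible system span a simplicial cone of Dr(k,n).*

### Previous results

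Let s(k,n) be the largest size of a compatible system, and let #Split be the number of such systems. In the Johnson graph on $\mathcal B$, two sets are *adjacent* if they share k−1 elements. Let α be the largest size of a stable set in this graph, and let #Stab be the number of stable sets. Stable sets correspond to sparse paving matroids.

Colouring sets by their sum modulo n [GS], and counting (k−1)-subsets, gives

$$N/n\le\alpha\le N/(q+1).$$

The *vertex splits* $x_B=k-1$, for B in a stable set, are compatible. So the Herrmann–Joswig theorem yields

$$\alpha\le s(k,n)\le d(k,n),\qquad 2^\alpha\le\#\mathrm{Stab}\le\#\mathrm{Split}\le\#\mathrm{Dr}.\tag{1}$$

This lower bound was used in [HJJS] to prove d(3,n)=Θ(n²), and in [JS] to prove $d(k,n)=\Theta(n^{k-1})$ for fixed k. To my knowledge, the best upper bounds are those of Pendavingh [P]:

$$d(k,n)+n\le\frac{3N}{q+3},\qquad \ln\#\mathrm{Dr}=O\Big(\frac{N\ln^2n}{n}\Big).$$

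These leave a gap of a factor between 3 and 6 for the dimension, and of ln² n for ln #Dr. Pendavingh conjectured that the valuations coming from sparse paving matroids "have maximal dimension and dominate the count".

### New results

Put ε = 1/k + (ln k)/n.

**Theorem A.**

1. We have α ≤ s(k,n) ≤ d(k,n) ≤ (1+O(ε))α. Hence s(k,n)/d(k,n) → 1 as k → ∞, uniformly in n ≥ 2k.
2. If k → ∞ and k=o(n), then d(k,n) ∼ N/n. Moreover, every cone of dimension (1−o(1))N/n has a face of dimension (1−o(1))N/n that belongs to the split complex.
3. In all cases, d(k,n) ≤ 2N/(q+1) − k − 1.

**Theorem B.**

1. We have ln #Dr = O(N ln n / n). For fixed k this is the true order of magnitude.
2. If k ≥ (ln n)⁷, then ln #Dr = Θ(N/n). In particular $\#\mathrm{Dr}\le(\#\mathrm{Split})^{O(1)}$.

So the dimension part of Pendavingh's conjecture holds asymptotically as k → ∞. In the range of Theorem B(2), the counting part holds up to a constant factor in the exponent. Neither qualification can be dropped.

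**Theorem C.**

1. For each fixed k ≥ 3 there is $c_k>0$ such that $d(k,n)\ge(1+c_k)\alpha$ for large n.
2. If k/ln² n → ∞ and k=o(n), then $\#\mathrm{Dr}\ge(\#\mathrm{Stab})^{1.01}$ for large n.

Proposition 9 also determines exactly which split systems have positive combinations in the Dressian.

Two questions remain open: the leading constant of d(k,n) for fixed k, and the order of ln #Dr for unbounded k<(ln n)⁷.

The use of contractions and Shearer's inequality follows [P]. Describing an object by a stable set and little else is modelled on matroid enumeration [BPP, PP].

## 2. Preliminaries

**Cones.** The cone of w∈Dr is determined by which sums are equal in each octahedron [OPS]. Let L(w) be the space of all $u\in\mathbb R^{\mathcal B}$ that satisfy these equalities. The closed cone of w is L(w)∩Dr, and it spans L(w).

For Z⊂[n], the *contraction* w/Z is the function A ↦ w(A∪Z) on the (k−|Z|)-subsets of [n]∖Z. It lies in the corresponding Dressian, and u∈L(w) implies u/Z∈L(w/Z). In rank one there are no conditions.

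**Trees.** Throughout, S denotes a (k−2)-set. We use the four-point condition [SS]. For each S there is a unique tree $T_S$, with leaf set [n]∖S and no node of degree two, in which −w(Sxy) is the length of the path from x to y. Internal edges have positive lengths and pendant edges have arbitrary real lengths. The tree has at most q internal nodes, and it has the following property.

**(T)** If the paths ab and cd in $T_S$ are disjoint, then w(Sab)+w(Scd) exceeds the other two sums. Otherwise it equals the smaller of the other two.

Root $T_S$ at a leaf r. Write x∧y for the lowest common ancestor of two other leaves x and y. The sign of

$$w(Sxy)+w(Szr)-w(Sxz)-w(Syr)\tag{2}$$

tells whether x∧y is below, equal to, or above x∧z. So these signs, with one root for each S, determine all the trees and hence the cone of w.

**Lemma 1.** *Fix a root $r_S$ for each S. Then u∈L(w) if and only if, for every S, the quantity $u(Sxy)-u(Sxr_S)-u(Syr_S)$ depends only on x∧y.*

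*Proof.* Let u∈L(w). If x∧y=x∧z, then (2) vanishes at w and hence at u. So the quantity is the same for xy and xz. The pairs with a given lowest common ancestor are the edges of a complete multipartite graph. This graph is connected, so the quantity is constant on its edges.

Conversely, suppose the quantity equals h(x∧y). Place each internal node v at signed distance −h(v)/2 from the root, and each leaf x at signed distance $u(Sxr_S)$. Then u(Sxy) is a path length in $T_S$ for real edge lengths. By (T), each equality satisfied by w compares two pairs of paths that use the same multiset of edges. So u satisfies it too. ∎

**Counting.** A list of M affine forms on $\mathbb R^D$ has at most $\sum_{i\le D}2^i\binom Mi$ sign patterns, zeros included. For D ≤ M this is at most $(2eM/D)^D$. We use the following consequence.

**(C)** Let n⁻² ≤ η = O(1). A list of $Nn^{O(1)}$ linear forms has exp O(ηN ln n) sign patterns on a space of dimension at most ηN. The same bound holds for the number of subsets of size at most ηN in a set of size $Nn^{O(1)}$.

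We also use the identities

$$\binom n{k-1}=\frac{kN}{q+1},\qquad \binom n{k-2}=\binom k2\frac{2N}{(q+1)(q+2)}.\tag{3}$$

## 3. Two bounds for all ranks

In the two lemmas of this section we allow k=2.

**Lemma 2.** *For w∈Dr we have dim L(w) ≤ 2N/(q+1)+q−1 ≤ 4N/(q+1).*

*Proof.* Root every $T_S$ with n∉S at n. Consider the equivalence relation on k-subsets of [n−1] generated by Sxy ∼ Sx′y′ whenever x∧y=x′∧y′ in $T_S$.

Each internal node of each tree is used by exactly one class. Each class uses nodes in at least $\binom k2$ trees. So the number of classes is at most

$$q\binom{n-1}{k-2}\Big/\binom k2=\frac2{q+1}\binom{n-1}k.$$

By Lemma 1, every vector in the kernel of L(w) → L(w/n) is constant on classes. So the same number bounds the dimension of this kernel. Contracting repeatedly down to rank one gives

$$\dim L(w)\le q+1+\frac2{q+1}\sum_{i=2}^k\binom{q+i-1}i=\frac{2N}{q+1}+q-1.$$

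The second inequality follows from $N\ge\binom{q+2}2$. ∎

Subtracting n proves Theorem A(3).

**Lemma 3.** *We have ln #Dr = O(N ln n / n).*

*Proof.* Put m=n⁵. A *pattern* is a function $f:\mathcal B\to\mathbb Z/m$ of the form f(B)=⌊mt·w(B)⌋ mod m, with w∈Dr and t>0.

We first count patterns. Fix S. There are exp O(n ln n) possible trees $T_S$. Given the tree and a root, Lemma 1 writes each value t·w(Sxy) as $a_x$ (if y is the root) or as $a_x+a_y+b_{x\wedge y}$. There are at most 2n real parameters.

Reducing the parameters modulo 1 does not change f. The values then lie in [0,3), and f is determined by comparing them with the numbers i/m for 0 ≤ i ≤ 3m. By the sign pattern bound, patterns have exp O(n ln n) restrictions to the sets containing S.

Shearer's product inequality [CGFS] says the following. If each coordinate lies in exactly c of the sets $X_i$, then every finite family $\mathcal F$ of functions satisfies $|\mathcal F|^c\le\prod_i\big|\mathcal F|_{X_i}\big|$. Here $c=\binom k2$. By (3), there are exp O(N ln n / n) patterns.

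Next we recover cones from patterns. A *comparison* φ is the difference of two sums of an octahedron. Up to sign there are at most Nn⁴/8 comparisons. If φ(w)=0, then φ(f)∈{0,±1} mod m. Call φ *false* if φ(w)≠0 but φ(f)∈{0,±1} mod m.

If φ is false, then tφ(w) is within 3/m of an integer. The set of such t has density 6/m. So for each w, some t produces at most N/n false comparisons. The cone of w is determined by f and the list of false comparisons, and (C) finishes the proof. ∎

For a lower bound, build a stable set of size a=⌊N/(2kn)⌋ greedily. Each step has at least N/2 choices, so $\#\mathrm{Stab}\ge(N/2)^a/a!\ge(kn)^a$. With (1), this completes the proof of Theorem B(1).

## 4. The structure of a cone

### Random roots

Let 0<λ≤1 and j=⌊k/2⌋. Form a family $\mathcal Z$ by choosing each j-subset of [n] independently with probability $\lambda/\binom kj$. Define

$$K=\{B\in\mathcal B:\ B\supset Z\text{ for some }Z\in\mathcal Z\},\qquad \mu=|\mathcal Z|\binom{n-j}{k-j},$$

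$$R(S)=\{r\notin S:\ r\in Z\subset Sr\text{ for some }Z\in\mathcal Z\}.$$

These have three properties.

**(R1)** We have $\mathbb E\mu=\lambda N$. By Lemma 2, $\sum_{Z\in\mathcal Z}\dim L(w/Z)\le4\mu/(q+1)$.

**(R2)** If r∈R(S), then every k-set containing Sr lies in K.

**(R3)** For fixed S, the events r∈R(S) are independent. They have a common probability $\delta\ge1-e^{-\lambda/4}\ge\lambda/5$.

For (R3), note that different elements r involve disjoint collections of j-sets, and that

$$\binom{k-2}{j-1}\Big/\binom kj=\frac{j(k-j)}{k(k-1)}\ge\frac14.$$

### The structure theorem

Write $1_C$ for the indicator vector of $C\subset\mathcal B$.

**Theorem 4.** *For every w∈Dr there are roots $r_S$ and a family $\mathcal C$ of disjoint nonempty subsets of $\mathcal B$ with the following properties.*

- *(a) Members of distinct sets in $\mathcal C$ are never adjacent.*
- *(b) Each $C\in\mathcal C$ has at most n⁵ members, none of the form $Sxr_S$, and $1_C\in L(w)$.*
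- *(c) $\dim L(w)\le|\mathcal C|+O(\varepsilon N/n)$.*

*Proof.* For k<50, take $\mathcal C=\emptyset$ and use Lemma 2. Otherwise use random roots with λ=12(ln k)/q, which is at most 1.

Choose $r_S\in R(S)$ if possible, and choose $r_S\notin S$ arbitrarily otherwise. Let K′ be K together with all sets $Sxr_S$. By (R1) and (R2), the projection of L(w) to the coordinates in K′ has dimension at most

$$\frac{4\mu}{q+1}+(q+1)\cdot\#\{S:R(S)=\emptyset\}.$$

By (R3), R(S) is empty with probability at most $e^{-\lambda q/4}=k^{-3}$. So by (3), the displayed quantity has expectation at most 4λN/(q+1)+N/(kq)=O(εN/n). Fix an outcome for which it is at most its expectation.

Define *classes* on $\mathcal B$ by the equivalence relation generated by Sxy ∼ Sx′y′ whenever x∧y=x′∧y′ in $T_S$. Call a class *free* if it is disjoint from K′. Lemma 1 has two consequences:

- If C is free, then $1_C\in L(w)$.
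- If u∈L(w) vanishes on K′, then u is constant on classes, and so it is zero outside the free classes.

Hence dim L(w) is at most the number of free classes plus O(εN/n).

For a free class C, let sh(C) be the number of (k−2)-sets S contained in a member of C. For each such S, the class uses an internal node of $T_S$, and no other class uses that node. Thus

$$\sum_{C\text{ free}}\mathrm{sh}(C)\le q\binom n{k-2}.$$

Let $\mathcal C$ consist of the free classes with $\mathrm{sh}(C)<\frac13\binom k3$. By (3), there are at most 18N/((k−2)(q+1)) other free classes. This proves (c). Since |C| ≤ n²·sh(C), we also have (b).

For (a), let $B\in C\in\mathcal C$. Call x∈B *movable* if $B-x+y_x\in C$ for some $y_x\notin B$. For each triple in B that contains a movable element, pick such an element x, delete the triple from B, and add $y_x$. This gives a (k−2)-subset of a member of C, and distinct triples give distinct sets.

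If at least k/3 elements were movable, at least a third of all triples would contain one. This would contradict the bound on sh(C). So B has fewer than k/3 movable elements.

Now let B=Ay and B′=Az be adjacent members of classes in $\mathcal C$. Since |A|=k−1 ≥ 2k/3, some x∈A is movable in neither. Put S=A−x. None of x,y,z is $r_S$, because B and B′ lie outside K′.

Both x∧y and x∧z are ancestors of x in $T_S$. Suppose x∧z is strictly below x∧y. Then z∧y=x∧y, so B−x+z ∼ B and x is movable in B, a contradiction. The opposite case is symmetric. Therefore x∧y=x∧z, and B ∼ B′. ∎

### Proof of Theorem A(1) and A(2)

By (a), choosing one member of each $C\in\mathcal C$ gives a stable set. So $|\mathcal C|\le\alpha$. Part (1) now follows from (c), (1) and α ≥ N/n.

Let k → ∞ and k=o(n). Then α ∼ N/n, so d(k,n) ∼ N/n.

Suppose $\mathcal C$ has a singletons and b larger classes. By (a), distinct classes cover disjoint families of (k−1)-sets. Hence

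$$ka+(2k-1)b\le kN/(q+1),$$

which gives a+2b ≤ (1+o(1))N/n. If the cone has dimension (1−o(1))N/n, then (c) gives a+b ≥ (1−o(1))N/n. Therefore a ≥ (1−o(1))N/n.

For each singleton class {B}, the vector $1_{\{B\}}$ is the weight of a vertex split, and it lies in L(w)∩Dr. These splits are compatible. By the Herrmann–Joswig theorem they span a cone of Dr, which is then a face of the cone of w. ∎

## 5. Counting cones

The lower bound in Theorem B(2) follows from (1). For the upper bound, put Λ=ln n and assume that k ≥ Λ⁷ and that n is large. We bound the number of faces of each cone, and then the number of maximal cones.

**Lemma 5.** *Every cone σ of Dr has exp O(N/n) faces.*

*Proof.* Apply Theorem 4 to a relative interior point w of σ. Let L′ be a complement in L(w) of the span of the vectors $1_C$. Then dim L′=O(εN/n). Write u∈σ as $u=c+\sum_Ct_C1_C$ with c∈L′.

The smallest face containing u is determined by the signs at u of the forms (2) with $r=r_S$. By (a) and (b), each such form involves at most one variable $t_C$. It equals either g(c) or $\pm(t_C-g(c))$ for some linear g. Each form has weakly constant sign on σ. So in the second case, g(c) is either a lower bound for $t_C$ throughout σ or an upper bound throughout σ.

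All the signs are therefore determined by the following data:

- the signs of the forms of the first kind;
- the signs of g(c)−g′(c), for all pairs of bounds g, g′ on the same $t_C$;
- for each C, whether $t_C$ equals its largest lower bound, and whether it equals its smallest upper bound.

Since |C| ≤ n⁵, the first two items concern $Nn^{O(1)}$ forms on L′. By (C), there are at most $4^\alpha\exp O(\varepsilon\Lambda N/n)$ possibilities. Finally, εΛ=O(1). ∎

**Lemma 6.** *A linear subspace $U\subset\mathbb R^{\mathcal B}$ contains at most $3^{\dim U}$ maximal cones of Dr.*

*Proof.* Suppose that, for some octahedron, no two sums agree identically on U. Then every cone in U lies in one of three hyperplanes of U, and induction on dim U applies.

Otherwise, each octahedron has two sums that agree identically on U. On U∩Dr, the third sum is at least their common value. So for w,w′∈U∩Dr we have w+w′∈Dr, and every equality satisfied by w+w′ is satisfied by both w and w′. The cone of w+w′ therefore contains the cones of w and w′. Hence U contains at most one maximal cone. ∎

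It remains to cover Dr by few subspaces of small dimension. We first isolate a set of coordinates that will be left unconstrained.

### Peaks

Put ℓ=⌈Λ⁵⌉, so that 8ℓ ≤ k. Fix w∈Dr. A pair {x,y}⊂B is a *cherry of B* if x and y are adjacent to a common node of degree three in $T_{B-x-y}$. Call B a *peak* if it does not contain ℓ disjoint pairs that are not cherries. Let P(w) be the set of peaks.

**Lemma 7.** *We have |P(w)|=O(N/n). As w varies, there are exp O(N/n) possible sets P(w).*

*Proof.* Write P=P(w), and call (k−1)-sets *facets*. From each peak B, delete a maximal family of disjoint non-cherry pairs. This leaves a set Q(B) of at least k−2ℓ elements, all of whose pairs are cherries. Say that B *owns* the facets B−x with x∈Q(B).

No facet has two owners. Indeed, suppose Ax and Ay both own A. Since k−1>4ℓ, some a∈A lies in Q(Ax)∩Q(Ay). Then {a,x} and {a,y} are both cherries in $T_{A-a}$. This is impossible in a tree with at least four leaves. It follows that $(k-2\ell)|P|\le\binom n{k-1}$, which proves the size bound.

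For the count we adapt the Kleitman–Winston algorithm [KW]. Start with $\mathcal A=\mathcal B$ and G=∅. A facet is *marked* if it lies in a member of G. While $|\mathcal A|>4N/(q+1)$, do the following.

1. Join two members of $\mathcal A$ if they share an unmarked facet. Let B be the first vertex of maximum degree, in a fixed order on $\mathcal B$. Remove B from $\mathcal A$.
2. If B∈P, add B to G. Then remove from $\mathcal A$ all sets with at least 4ℓ marked facets.

The final G determines the whole run, and hence the final $\mathcal A$. Let P′ be the set of peaks removed in step 2. Then $P=G\cup P'\cup(P\cap\mathcal A)$.

Each member of P′ owns at least 2ℓ marked facets. Each such facet lies in a member of G that does not own it, and there are at most 2ℓ|G| facets of that kind. Hence |P′| ≤ |G|.

We now bound |G|. At the start of a round, let e(A) be the number of members of $\mathcal A$ containing an unmarked facet A. Put $M=\binom n{k-1}$. Each member of $\mathcal A$ has at least k/2 unmarked facets, so $\sum e(A)\ge k|\mathcal A|/2\ge2M$. By Cauchy–Schwarz, the average degree in step 1 is

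$$\frac{\sum e(A)(e(A)-1)}{|\mathcal A|}\ge\frac{(\sum e(A))^2}{2M|\mathcal A|}\ge\frac{k(q+1)|\mathcal A|}{8N}.$$

Consider the potential

$$\Psi=\sum_{B\in\mathcal A}\big(4\ell-\#\{\text{marked facets of }B\}\big).$$

Between rounds it satisfies $|\mathcal A|\le\Psi\le4\ell|\mathcal A|$, and no round increases it. A round that adds B to G decreases Ψ by at least the degree of B. So such a round multiplies Ψ by at most 1−k(q+1)/(32ℓN).

Initially Ψ=4ℓN, and Ψ>4N/(q+1) while the algorithm runs. Thus

$$|G|=O\Big(\frac{\ell\Lambda N}{kn}\Big)=O\Big(\frac N{n\Lambda}\Big).$$

By (C), there are exp O(N/n) choices for G and P′. Given G, there are at most $2^{4N/(q+1)}$ choices for $P\cap\mathcal A$. ∎

### Reconstructing the other coordinates

**Lemma 8.** *Dr is covered by exp O(N/n) linear subspaces, each of dimension O(N/n).*

*Proof.* From each w∈Dr we construct vectors $v_0\le v_1\le v_2\le v_3\le w$. Call such a vector *cheap* if, as w varies, it stays in a union of exp O(N/n) subspaces of dimension O(N/(nΛ)). By (C), a cheap vector remains cheap when O(N/(nΛ)) of its coordinates are changed arbitrarily.

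Use random roots with λ=1/Λ. Define an operator Φ on $\mathbb R^{\mathcal B}$, depending only on K. Let (Φv)(B) be the maximum of v(B) and all the numbers

$$\min\{v(Sxr)+v(Syz),\ v(Sxz)+v(Syr)\}-v(Srz),\tag{4}$$

where B=Sxy, the elements r,z∉B are distinct, and Srz∈K.

Suppose that v ≤ w and that v=w on K. The definition of Dr then gives v ≤ Φv ≤ w. Property (T) also gives the following.

**(∗)** If the paths xy and rz meet in $T_S$, and v=w on the five sets in (4), then (Φv)(B)=w(B).

*Step 1: all but O(ΛN/n) coordinates.* Let $v_0$ equal w on K and the constant min w elsewhere. Put $v_1=\Phi v_0$ and $E=\{B:v_1(B)<w(B)\}$. Note that E is disjoint from K.

Before sampling, fix a planar embedding of each $T_S$. This orders its leaves cyclically. If both open arcs between x and y meet R(S), then (R2) and (∗) show that Sxy∉E. By (R3), the expected number of members of E containing S is at most

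$$(q+2)\sum_{i\ge0}(1-\delta)^i=(q+2)/\delta.$$

Summing over S and using (3) gives $\mathbb E|E|\le2N/((q+1)\delta)=O(\Lambda N/n)$.

Let $E_0$ be the set of all B that contain some S with R(S)=∅. Then $\mathbb E|E_0|\le Nk^2e^{-\lambda q/4}=O(N/n^2)$. By Markov's inequality we may fix $\mathcal Z$ so that

$$\mu=O(N/\Lambda),\qquad|E|=O(\Lambda N/n),\qquad|E_0|=O(N/n^2).$$

*Step 2: $v_0$ and $v_1$ are cheap.* Since $\binom{n-j}{k-j}\ge\binom{q+2}2$, we have $|\mathcal Z|=O(N/n^2)$. So there are exp O(N/n) possibilities for $\mathcal Z$, and hence for K and Φ.

Given $\mathcal Z$, Lemma 3 leaves exp O(μΛ/n)=exp O(N/n) possibilities for the list of cones of the contractions w/Z with $Z\in\mathcal Z$. Given this list, $v_0$ lies in the subspace

$$\{v:\ v/Z\in L(w/Z)\text{ for all }Z\in\mathcal Z,\ \ v\text{ is constant off }K\}.$$

By (R1), this subspace has dimension O(N/(nΛ)). So $v_0$ is cheap.

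The maxima and minima defining Φ are decided by the signs of $Nn^{O(1)}$ linear forms. Once these signs are fixed, Φ is linear. By (C), Φ takes cheap vectors to cheap vectors. In particular $v_1$ is cheap.

*Step 3: almost all non-peaks.* Choose Y⊂E by including each member independently with probability p=Λ⁻². Let $v_2$ equal w on Y and $v_1$ elsewhere. Put $v_3=\Phi v_2$.

Let $B\in E\setminus(E_0\cup P(w))$, and take ℓ disjoint non-cherry pairs in B. For one such pair {x,y}, put S=B−x−y and root $T_S$ at some r∈R(S). We have r∉B, because B∉K.

Since {x,y} is not a cherry, a third leaf z lies below x∧y. So the paths xy and rz meet. The sets Sxr, Syr and Srz lie in K. With probability at least p², both Sxz and Syz lie in $Y\cup(\mathcal B\setminus E)$. In that case $v_3(B)=w(B)$ by (∗).

The two sets involved are B−y+z and B−x+z. So disjoint pairs involve different sets, and the ℓ events are independent. Therefore

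$$\Pr[v_3(B)<w(B)]\le(1-p^2)^\ell\le1/n.$$

The expected size of Y is p|E|=O(N/(nΛ)). The expected number of non-peaks at which $v_3\ne w$ is at most $|E_0|+|E|/n=O(N/(n\Lambda))$. Fix Y so that both quantities are O(N/(nΛ)).

Then $v_2$ and $v_3$ are cheap. So is the vector obtained from $v_3$ by correcting its wrong values at non-peaks. Hence w is a cheap vector plus a vector supported on P(w). Lemma 7 completes the proof. ∎

### Proof of Theorem B(2)

A convex cone covered by finitely many subspaces lies in one of them. So by Lemmas 6 and 8, Dr has exp O(N/n) maximal cones. By Lemma 5, each has exp O(N/n) faces. ∎

## 6. Beyond vertex splits

### Proof of Theorem C(1)

We use nested designs, as in Dukes's construction of generalized laminar families [D].

By Keevash [K], for some v>k there is a Steiner system of k-subsets of a v-set that covers each (k−1)-subset exactly once. By Rödl [R], there are $(1-o(1))\binom n{k-1}/\binom v{k-1}$ subsets of [n] of size v that pairwise share at most k−2 elements. Let $\mathcal F$ consist of these v-sets together with the blocks of a Steiner system on each.

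Any two members F,G of $\mathcal F$ are nested or share at most k−2 elements. Suppose that $x_F=x_G=k-1$ for some x∈Δ(k,n). If F⊂G, then $x_{G\setminus F}=0$. Otherwise $x_{F\cap G}\ge k-2\ge1$, which forces some coordinate to equal 1. In both cases x lies on the boundary.

So the splits $x_F=k-1$ are compatible, and

$$d(k,n)\ge s(k,n)\ge\Big(1+k\Big/\binom v{k-1}-o(1)\Big)\frac N{q+1}.$$

Since α ≤ N/(q+1), the claim follows. ∎

Taking k=3 and v=7, and using Theorem A(3), we get

$$(4/21-o(1))\,n^2\le d(3,n)\le n^2/3.$$

The constants given by the bounds in [P] are 1/6 and 1/2.

### Proof of Theorem C(2)

Bansal, Pendavingh and van der Pol [BPP] proved the following. A D-regular graph on N vertices with least eigenvalue −θ has at most

$$2^{\theta N/(D+\theta)}\sum_{i\le\lceil N\ln(D+1)/(D+\theta)\rceil}\binom Ni$$

stable sets. The Johnson graph has D=kq and θ=k. So in our range, log₂ #Stab ≤ (1+o(1))N/n.

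Choose g=⌊n/(14k)⌋ disjoint *twin pairs* {x,x′} in [n], and let W be the set of remaining elements. Let $\mathcal B_0$ be the family of k-subsets of W. Let $\mathcal B_1$ be the family of k-sets Ax with A⊂W and x an unprimed twin. Then

$$|\mathcal B_0|\sim e^{-1/7}N,\qquad|\mathcal B_1|\sim e^{-1/7}N/14.$$

Colour these sets by their sum modulo n. Some colour class I, which is stable, satisfies

$$|I\cap\mathcal B_0|+(\log_25)\,|I\cap\mathcal B_1|\ge\Big(e^{-1/7}\Big(1+\frac{\log_25}{14}\Big)-o(1)\Big)\frac Nn.\tag{5}$$

The constant on the right exceeds 1.0106.

Choose f(B)∈{0,1} for each $B\in I\cap\mathcal B_0$. For each $Ax\in I\cap\mathcal B_1$, choose

$$(f(Ax),f(Ax'))\in\{(0,0),(1,1),(2,2),(3,2),(2,3)\}.$$

Put f=0 elsewhere. Let w(B) be f(B) plus twice the number of twin pairs contained in B.

Fix S. Up to terms of the form $a_y+a_z$, the value w(Syz) equals h(y,z), where h(y,z) is 2 for a twin pair and f(Syz) otherwise. Since I is stable, the graph of pairs with h>0 is a disjoint union of edges and of triangles {a,x,x′}. On each triangle the minimum of h is attained twice.

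Thus h(y,z) ≥ min{h(y,t), h(t,z)} for all distinct y,z,t. This ultrametric inequality implies the four-point condition, so w∈Dr.

Different choices of f give different cones. For $B\in I\cap\mathcal B_0$, the value f(B) decides whether the pairs in B are cherries. For $Ax\in I\cap\mathcal B_1$ and a∈A, consider which subsets of {a,x,x′} are cut off by internal edges of $T_{A-a}$. The five choices give, respectively,

$$\{xx'\},\quad\{xx',axx'\},\quad\{axx'\},\quad\{ax,axx'\},\quad\{ax',axx'\}.$$

So log₂ #Dr is at least the left side of (5), which proves the claim. ∎

### Which split systems lie in the Dressian

By the Herrmann–Joswig theorem, compatibility suffices for a positive combination of splits to lie in Dr. The exact condition is elementary. Say that the splits $x_F=r$ and $x_G=r'$ *cross* if all four *quadrants* F∩G, F∖G, G∖F and [n]∖(F∪G) are nonempty.

**Proposition 9.** *A positive combination of split weights lies in Dr if and only if every two crossing splits in it are compatible.*

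*Proof.* Consider the weight of $x_F=r$ on an octahedron (S; a,b,c,d). Its three sums are equal unless |S∩F|=r−1 and F contains exactly two of a,b,c,d. In that case, the sum for the pairing induced by F exceeds the other two by 1.

So the combination lies outside Dr exactly when two of its splits raise different sums of one octahedron. This means that a,b,c,d lie in four different quadrants and that the centre of the octahedron lies on both hyperplanes.

In that situation the splits cross. The coordinate sums of the centre over the four quadrants lie in ℤ+½. Averaging the coordinates within each quadrant gives an interior point on both hyperplanes. So the splits are incompatible.

Conversely, suppose two splits cross and are incompatible. A point on both hyperplanes has quadrant sums t, r−t, r′−t and k−r−r′+t. Require each sum to lie strictly between 0 and the size of its quadrant. This defines an open interval for t with integer endpoints. It is nonempty by incompatibility, so it contains some t∈ℤ+½.

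From a quadrant with sum m+½, put m elements into S and take one further element as one of a,b,c,d. This gives the required octahedron. ∎
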